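\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\ve{\varepsilon}

\title[The spatial $N$-centre problem without bounded solutions]{The spatial $N$-centre problem: a counterexample to a conjecture of Bolotin and Kozlov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the generalized $N$-centre problem
$$
\ddot x=\nabla\Big(\sum_{i=1}^N\frac{m_i}{|x-c_i|^{\alpha_i}}+U(x)\Big),
$$
Bolotin and Kozlov found a condition on the exponents which forces chaotic and periodic motions in the plane, and they conjectured that it does so in space as well. We disprove the conjecture. We construct spatial problems with arbitrarily many exponents in $(1,2)$, and finitely many further exponents as small as we wish, having a positive energy level with no bounded solution at all. The proof compares the Morse index of solutions of two-point problems with the index needed for a collision. An appendix shows how to concentrate the index of a solution at a given point.
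\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

The subject of this paper is the existence of \emph{bounded solutions} of
\begin{equation}\label{main}
\ddot x=\nabla V(x),\qquad V(x)=\sum_{i=1}^N\frac{m_i}{|x-c_i|^{\alpha_i}}+U(x),
\end{equation}
where the centres $c_i$ are distinct, $m_i>0$, $\alpha_i>0$, and $U$ is smooth and bounded below. We fix the energy $\frac12|\dot x|^2-V(x)=H$ and assume that
\begin{equation}\label{above}
\inf\,(V+H)>0.
\end{equation}
Solutions are then reparametrized geodesics of the Jacobi metric $(V+H)|dx|^2$.

In the plane, the singularities force complicated dynamics. This was first understood for three or more Newtonian centres, that is, for $\alpha_i=1$ \cite{Bol84,KleKna92}. Bolotin and Kozlov \cite{BolKoz17} treated arbitrary exponents. Let $a(\alpha)$ be the largest of the numbers $2-2/k$, $k=1,2,\dots,\infty$, which does not exceed $\alpha$. They proved that, if
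\begin{equation}\label{BK}
\sum_{i=1}^N a(\alpha_i)>2,
\end{equation}
then every energy level satisfying \eqref{above} contains a compact chaotic invariant set and infinitely many collision-free periodic solutions \cite[Theorem 3.1]{BolKoz17}. \emph{Weak} centres, those with $\alpha_i<1$, are allowed in any number: they neither contribute to \eqref{BK} nor affect the conclusion. In the last remark of \cite[Section 3]{BolKoz17} it is conjectured that the same theorem holds in $\R^3$.

The evidence for the conjecture comes from the Newtonian case. There, for $N\ge3$, Bolotin and Negrini \cite{BolNeg01} proved that the regularized flow has positive topological entropy, and Knauf \cite{Kna02} described the bounded orbits at high energy. For exponents in $[1,2)$, variational methods have produced scattering solutions in space \cite{BosBotDam,BosDamTer17}. As far as we know, the conjecture has remained open. We show that it is false, and that no larger constant in \eqref{BK} can repair it.

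\begin{theorem}\label{theo_main}
Let $n\ge2$, $H>0$, $\ve>0$, and let $\alpha_1,\dots,\alpha_n\in(1,2)$ satisfy $(2-\alpha_i)^{-1}\notin\mathbb N$. Then there exist $N\ge n$, exponents $\alpha_{n+1},\dots,\alpha_N\in(0,\ve)$, centres $c_i\in\R^3$, masses $m_i>0$ and a bounded function $U\in\mathcal C^\infty(\R^3)$ such that:
\begin{itemize}
\item[i)] \eqref{above} holds and $V$ vanishes outside a ball $B$;
\item[ii)] the arcs of solutions of \eqref{main} with energy $H$ contained in $B$ have uniformly bounded length.
\end{itemize}
In particular, in each direction of time, every solution with energy $H$ either ends in a collision or escapes to infinity.
\end{theorem}

The left-hand side of \eqref{BK} is at least $n$ in these examples. Hence any $n\ge3$, for instance with $\alpha_1=\dots=\alpha_n=6/5$, contradicts both assertions of the conjecture.

The proof starts from the idea used by Boscaggin, Bottois and Dambrosio \cite{BosBotDam}, following \cite{Tan93,BosDamTer17}. They obtain entire solutions as limits of solutions of two-point problems at fixed energy, and they decide by a Morse index count whether a solution can be lost in a centre. Their solutions have index at most one, whereas a collision with a centre of exponent $\alpha>1$ would require index at least two.

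We use this count in the opposite direction. In space, each deflection by a centre contributes at least one to the index, through a variation out of the plane of motion. On the other hand, we show that a solution of index at least two can be made to disappear into a new weak centre, by a small perturbation which creates no other solution nearby. We therefore cut the bounded solutions into solutions of two-point problems, and remove these two deflections at a time. In the plane the out-of-plane variation does not exist, which explains the difference with \cite{BolKoz17}.

Some classical devices are used along the way: radial lenses from geometrical optics \cite{Lun64}, widely separated scatterers as in \cite{Kna02}, broken Jacobi fields \cite{Mil63}, and perturbations of the linearized flow along an orbit in the manner of Franks' lemma \cite{Fra71,ConPat02}. The facts we need about them are proved below.

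We should stress that the construction uses both the weak centres and the freedom in the choice of $U$. The conjecture allows both. Whether it becomes true when all the exponents are at least $1$, or when $U=0$, is a question that we leave open.

\subsection{Plan of the paper}
The rest of this section contains preliminaries on radial potentials and on limits of solutions. In Section \ref{sec2} we construct an auxiliary problem, with some repelling singularities, whose bounded solutions split into solutions of two-point problems. In Section \ref{sec3} we remove the bounded solutions together with the repelling singularities, proving Theorem \ref{theo_main}. The Appendix contains two lemmas on the Jacobi equation.

\subsection{Notation}
We fix a non-increasing smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

A \emph{weight} is a positive smooth function $W$ on $\R^3\setminus\Sigma$, with $\Sigma$ finite, such that $W=1$ outside a ball and, near each $z\in\Sigma$,
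$$
W(x)=m|x-z|^{-\alpha}\qquad\text{for some } m>0,\ \alpha<2,\ \alpha\ne0 .
$$
We set $\gamma_z=\pi\alpha/(2-\alpha)$. The point $z$ is a \emph{centre} if $\alpha>0$. It is a \emph{gate}, with \emph{aperture} $|\gamma_z|$, if $\alpha<0$. A point is \emph{flat} if $W\equiv1$ near it. Geodesics always refer to the metric $W|dx|^2$.

If $W$ has no gates, then $V=H(W-1)$ has the form \eqref{main}, with $U$ smooth and bounded, and satisfies part i) of Theorem \ref{theo_main}. Its solutions with energy $H$ trace the geodesics of $W$.

\subsection{Radial weights}
Suppose that, in a ball around $z$, $W$ depends only on $r=|x-z|$. Put $\rho=r\sqrt W$, and suppose that $\kappa=d\log r/d\log\rho$ is positive and bounded. For $W=mr^{-\alpha}$ we have $\kappa=1+\gamma_z/\pi$.

A non-radial geodesic lies in a plane through $z$. Let $\varphi$ be its polar angle, taken increasing, and let $\psi\in(0,\pi)$ be the angle between the velocity and $x-z$. Conservation of angular momentum reads $\rho\sin\psi=b$, with $b>0$ constant. Since $d\varphi=\tan\psi\;d\log r$, we find
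\begin{equation}\label{radial}
d\varphi=-\kappa\,d\psi,\qquad d(\varphi+\psi)=(\kappa-1)\,|d\psi| .
\end{equation}
Thus $\psi$ decreases. As $\varphi+\psi$ is the direction of the velocity, we obtain the following facts.
\begin{itemize}
\item[(R1)] While crossing the ball, the geodesic meets $\{|x-z|\le r\}$ in at most one arc, of length at most $(2+\pi\sup\kappa)\,r$.
\item[(R2)] Its total turning is at most $\pi\sup|\kappa-1|$.
\item[(R3)] If $W=mr^{-\alpha}$ and $b\to0$, then, along a subsequence, the geodesics converge to a pair of radial segments, and their signed turning tends to $\gamma_z$.
\end{itemize}

The \emph{lens} at $z$ with radius $R$ and parameter $\gamma>-\pi$ is the radial weight defined by
$$
\kappa(\rho)=1+\frac\gamma\pi\,\chi(\rho/R),\qquad \rho=r\ \text{ for } r\ge R .
$$
It equals $1$ for $r\ge R$, and $\gamma_z=\gamma$. A non-radial geodesic arrives and leaves along two lines at distance $b$ from $z$. By \eqref{radial}, it is turned towards $z$ by the signed angle
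\begin{equation}\label{defl}
\theta(b)=\frac\gamma\pi\int_0^\pi\chi\Big(\frac{b}{R\sin\psi}\Big)\,d\psi .
\end{equation}
In particular, $0\le\theta/\gamma\le1$, and $\theta/\gamma\ge\frac23$ for $0<b\le R/4$.

To \emph{close} a gate $z$ at a small scale $\mu>0$ means to replace $\kappa$, near $z$, by
$$
1+\frac{\gamma_z}{\pi}\big(1-\chi(\rho/\mu)\big),
$$
leaving $W$ unchanged where $\rho\ge\mu$. The new weight is a positive constant near $z$.

\subsection{Trajectories and their limits}
A \emph{trajectory} of $W$ is a curve, parametrized by Euclidean arclength, which is a geodesic outside $\Sigma$ and obeys the following rule at a point $z\in\Sigma$. It arrives and leaves radially, with velocities $e^-$ and $e^+$, and
\begin{itemize}
\item[-] $e^-\cdot e^+=\cos\gamma_z$, if $z$ is a centre;
\item[-] the angle between $e^-$ and $e^+$ is at most $|\gamma_z|$, if $z$ is a gate.
\end{itemize}
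Every arc of trajectory extends to $\R$. We denote by $\Lambda(W)$ the set of bounded trajectories defined on $\R$. These lie in any ball outside which $W=1$. Two arcs are \emph{$\ve$-close} if their lengths differ by at most $\ve$ and their uniform distance, after linear reparametrization on $[0,1]$, is at most $\ve$.

We write $W_k\to W$ in either of the following situations.
\begin{itemize}
\item[(A)] $W_k$ is obtained from $e^{2\phi_k}W$ by inserting lenses at finitely many fixed flat points (possibly none). Here $\phi_k\to0$ in $\mathcal C^1$, the $\phi_k$ are smooth and supported in a fixed compact set missing $\Sigma$ and those points, and the radii and parameters of the lenses are positive and tend to $0$.
\item[(B)] $W_k$ is obtained by closing one gate at scales $\mu_k\to0$.
\end{itemize}

\begin{lemma}\label{lem_comp}
Let $W_k\to W$ and let $x_k$ be trajectories of $W_k$ with $x_k(0)$ bounded. Then a subsequence converges locally uniformly to a trajectory $x$ of $W$, with convergence of the velocities away from $\Sigma$.

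Suppose that $x$ passes at time $t$ through a gate $p$ of all the $W_k$, turning by less than the aperture. Then the same is true of $x_k$, for large $k$, at a time $t_k\to t$.
\end{lemma}

\begin{proof}
The curves are $1$-Lipschitz, so a subsequence converges. Away from $\Sigma$ and from the inserted lenses, the right-hand sides of the geodesic equations converge locally uniformly, and we can pass to the limit. In an inserted lens the turning tends to $0$, by (R2) and the rule at centres, so the limit is straight there.

By (R1), the limit spends no time at a point of $\Sigma$. It obeys the rule there by (R3), or by (R2) at a gate which is being closed. Finally, if infinitely many $x_k$ missed $p$ near time $t$, then by (R3) the limit would turn by exactly the aperture.
\end{proof}

Two kinds of geodesics will be considered. A \emph{connection} joins two gates, possibly equal, and has no singular point in its interior. A \emph{passage} is defined on $\R$, avoids $\Sigma$, and has two straight ends with different velocities.

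Neither kind can retrace itself, since a geodesic is determined by a point and a tangent line. For the same reason, both have finitely many self-intersections, and two connections meet in finitely many points unless they coincide up to orientation.

The \emph{index} of such a geodesic is the Morse index of the second variation of length, on normal fields with compact support in its interior. A lower bound for the index persists under small changes of the geodesic, and under changes of $W$ which are $\mathcal C^2$-small near the supports of the fields involved.

A connection is determined by two parameters, its initial direction. It is subject to two conditions, the vanishing of the angular momentum about the final gate. Likewise, a passage with prescribed velocities at the ends is determined by the position of its incoming line, and is subject to two conditions on the outgoing direction. We call either \emph{nondegenerate} if it is a regular solution of these equations; it is then isolated. For a connection this means that its ends are not conjugate, once the gates have been closed at a small scale.

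\begin{lemma}\label{lem_gen}
Let $\mathcal F$ be a compact set of connections, or of passages whose end velocities are prescribed in a finite set. Then there exist a neighbourhood of $\mathcal F$ and functions $\phi_k\to0$ in $\mathcal C^\infty$, supported in a fixed compact subset of $\{W\ne1\}\setminus\Sigma$, such that all the geodesics of $e^{2\phi_k}W$ of the same kind in this neighbourhood are nondegenerate.
\end{lemma}

\begin{proof}
Each $g\in\mathcal F$ contains a short arc $g(I)$, free of self-intersections of $g$, on which $W\ne1$. In Fermi coordinates $(t,y)$, take $\phi=\chi(|y|/r)\,c(t)\cdot y$, with $r$ small and $c\in\mathcal C_c^\infty(I;\R^2)$.

To first order, the displacement of the geodesic solves $\ddot y+A(t)y=c(t)$, where $A$ is the curvature matrix. Hence $(y,\dot y)$ can be given any value at the end of $I$. So four such functions act submersively on the outgoing geodesic, for $g$ and for all nearby initial data.

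By compactness, a finite-dimensional family of perturbations does so in a neighbourhood of $\mathcal F$. The parametric form of Sard's theorem gives the conclusion.
\end{proof}

\section{An auxiliary problem}\label{sec2}

A \emph{link} of a weight $W$ is an arc of an element of $\Lambda(W)$ between two consecutive visits to gates. We say that $W$ is \emph{gated} if the following conditions hold.
\begin{itemize}
\item[(G1)] Every element of $\Lambda(W)$ avoids the centres and visits gates at arbitrarily large positive and negative times. At each visit it turns by less than the aperture.
\item[(G2)] Every link joins two different gates, contains a flat point and has index at least one.
\end{itemize}
Note that a gated weight without gates has $\Lambda(W)=\emptyset$. The goal of this section is the following result.

\begin{proposition}\label{prop_gated}
For $\alpha_1,\dots,\alpha_n$ as in Theorem \ref{theo_main}, there is a gated weight with exactly $n$ centres, having these exponents.
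\end{proposition}

\begin{proof}
Set $\gamma_j=\pi\alpha_j/(2-\alpha_j)$. The assumption on $\alpha_j$ says that $\cos\gamma_j\ne-1$. Choose $a_1,\dots,a_n\in\R^3$, no three on a line, such that the vectors $e_{ij}=(a_j-a_i)/|a_j-a_i|$ satisfy
\begin{equation}\label{wall}
e_{ij}\cdot e_{jl}\ne\cos\gamma_j\qquad\text{for all } i,l\ne j .
\end{equation}
For $i=l$ this is automatic, and for $i\ne l$ it excludes a null set of configurations.

\smallbreak\noindent\underline{Step 1: a single centre.}
Let $W_j$ be the lens at the origin with radius $1$ and parameter $\gamma_j$. Consider its trajectories with incoming velocity $e_{ij}$ and outgoing velocity $e_{jl}$, for some $i,l\ne j$. By \eqref{wall} they avoid the origin. Since $e_{ij}\ne e_{jl}$, they are passages, and by Lemma \ref{lem_comp} they form a compact set.

Each of them sweeps the polar angle $\pi+\theta(b)>\pi$. It therefore contains two points on opposite sides of the origin along one line. The rotations about this line give a nonzero Jacobi field vanishing at both points. Hence the index is at least one.

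We now perturb $W_j$ inside the unit ball by Lemma \ref{lem_gen}, keeping the same name. By Lemma \ref{lem_comp}, for a small perturbation:
\begin{itemize}
\item[-] no trajectory stays in the closed unit ball on a half-line;
\item[-] the trajectories with the above end velocities are finitely many passages, each of index at least one.
\end{itemize}
We call these the \emph{model passages}. They form a set invariant under reversal.

The \emph{offset} of a line parallel to $e_{ij}$ is its intersection with the plane $e_{ij}^\perp$. Let $\mathcal B_{ji}\subset e_{ij}^\perp$ be the finite set of offsets of the incoming lines with velocity $e_{ij}$ of the model passages of $W_j$. By reversal, it is also the set of offsets of their outgoing lines with velocity $e_{ji}$. If a model passage has end velocities $e_{ij}$ and $e_{ji}$, then its two offsets are different, since it cannot retrace itself.

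\smallbreak\noindent\underline{Step 2: definition of $W$.}
For each pair $i<j$ choose $s=s_{ij}\in(0,1)$ such that $a_i+s(a_j-a_i)$ lies on no other segment $[a_k,a_l]$ and the map
$$
\mathcal B_{ij}\times\mathcal B_{ji}\ni(b,b')\longmapsto(1-s)b+sb'
$$
is injective. Only finitely many values of $s$ are excluded. Let $\mathcal Q_{ij}$ be the image of this map. Fix $R>0$ such that distinct points of each $\mathcal Q_{ij}$ are at distance at least $6R$.

For $D$ large, put $\delta=R/(D\max|a_j-a_i|)$. We define $W$ as follows.
\begin{itemize}
\item[-] In the unit ball around $Da_j$, called a \emph{main ball}, $W(x)=W_j(x-Da_j)$.
\item[-] At each point $D\big(a_i+s_{ij}(a_j-a_i)\big)+q$, with $q\in\mathcal Q_{ij}$, we place a lens with radius $R$ and parameter $-\delta$. Its ball is called a \emph{gate ball}.
\item[-] Elsewhere, $W=1$.
\end{itemize}
Below, $o(1)$ and $O(\cdot)$ refer to $D\to\infty$ and are uniform over $\Lambda(W)$.

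\smallbreak\noindent\underline{Step 3: the shape of bounded trajectories.}
Outside the main balls, a trajectory is straight except in the gate balls, and in each of these it turns by at most $\delta=O(1/D)$. The number of gate balls does not depend on $D$, and the gaps between them are at least twice their diameter.

It follows that, until it reaches a main ball, the trajectory is almost straight and meets each gate ball at most once. Nor can it return to the main ball it has just left. So a bounded trajectory is a bi-infinite sequence of crossings of main balls, joined by \emph{chords} between different main balls.

A chord from $Da_i$ to $Da_j$ has velocity $e_{ij}+O(1/D)$ and stays at distance $O(1)$ from the segment joining these points. It therefore meets at most one gate ball, which belongs to that segment. By Lemma \ref{lem_comp} applied to $W_j$, each crossing of a main ball is $o(1)$-close to a model passage. In particular it avoids the centre.

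\smallbreak\noindent\underline{Step 4: every chord goes through a gate.}
Consider a chord from $Da_i$ to $Da_j$; by reversal we may assume $i<j$. Write $e=e_{ij}$, $s=s_{ij}$ and $L=D|a_j-a_i|$.

Let $\ell$ and $\ell'$ be the initial and final lines of the chord, and let $\sigma,\sigma'\in e^\perp$ be their slopes with respect to $e$. Let $y,y'\in e^\perp$ be their transversal positions in the plane orthogonal to $e$ which contains the gates of this segment. By Step 3 there are $b\in\mathcal B_{ij}$ and $b'\in\mathcal B_{ji}$ such that
$$
y=b+sL\sigma+o(1),\qquad y'=b'-(1-s)L\sigma'+o(1).
$$
Setting $q=(1-s)b+sb'\in\mathcal Q_{ij}$, we obtain
\begin{equation}\label{capture}
q=(1-s)y+sy'+s(1-s)L(\sigma'-\sigma)+o(1).
\end{equation}

If the chord met no gate ball, we would have $\ell=\ell'$ and $y=q+o(1)$, which is absurd. So it meets the ball of a gate, labelled by some $q'\in\mathcal Q_{ij}$. Let $\beta\le R$ be the distance of $\ell$ from this gate, and let $\vartheta\le\delta$ be the angle by which the chord turns.

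The lens is repelling. Hence there is a unit vector $u\in e^\perp$ such that
$$
y=q'+\beta u+o(1),\qquad y'=q'+\beta u+o(1),\qquad L(\sigma'-\sigma)=L\vartheta u+o(1).
$$
Now \eqref{capture} gives
$$
|q-q'|=\beta+s(1-s)L\vartheta+o(1)\le\tfrac54R+o(1).
$$
Therefore $q'=q$, $\beta=o(1)$ and $\vartheta=o(\delta)$. But $0<\beta\le R/4$ would imply $\vartheta\ge\frac23\delta$, by \eqref{defl}. So $\beta=0$: the chord goes through the gate labelled by $q$, and turns by less than the aperture. This proves (G1).

A link consists of one crossing of a main ball and two half-chords, so it contains flat points. It is close to a model passage on any fixed ball around the centre, so its index is at least one for $D$ large.

If its two chords follow different segments, then its gates are different. If they follow the same segment, their offsets at the common main ball are different by Step 1, and the gates are again different by the choice of $s$. This proves (G2).
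\end{proof}

\section{Removing the bounded solutions}\label{sec3}

\subsection{Removing a connection}
The next result is the point where the Morse index enters.

\begin{proposition}\label{prop_kill}
Let $g$ be a nondegenerate connection of $W$ from $p$ to $p'$, which contains a flat point and has index at least two. Let $K$ be a compact set meeting $g$ in finitely many points. Then there exist $\ve_0>0$, a compact set $C$ disjoint from $K\cup\Sigma$, and a sequence $W_k\to W$ of type (A), with one inserted lens and with $W_k=W$ outside $C$, such that no trajectory of $W_k$ from $p$ to $p'$ is $\ve_0$-close to $g$.
\end{proposition}

\begin{proof}
Choose $\ve_0$ so that $g$ is the only trajectory of $W$ from $p$ to $p'$ which is $\ve_0$-close to $g$.

For the computations, close the gates $p$ and $p'$ at a very small scale. This does not change the curves from $p$ to $p'$ under consideration, because they are radial near their ends. Parametrize $g$ on $[0,T]$ by its length in the resulting metric. Let $A(t)$ be its curvature matrix in a parallel normal frame.

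Choose times $0=t_0<t_1<\dots<t_{r+1}=T$ with no conjugate pair in any $[t_i,t_{i+1}]$. We require the points $g(t_1),\dots,g(t_r)$ to lie outside $K$ and outside the two balls just modified, and not to be self-intersections. This is possible: rotations show that no point of the first radial segment of $g$ is conjugate to $p$, and similarly at $p'$. We also arrange that one of these points, $z=g(t_*)$, is flat.

Apply Lemmas \ref{lem_lin} and \ref{lem_real} of the Appendix. They give a weight $\widetilde W=e^{2\phi}W$, with $\phi$ arbitrarily $\mathcal C^1$-small and supported in a fixed compact set which lies near the points $g(t_i)$ and misses $z$. This weight has two properties.
\begin{itemize}
\item[a)] The curve $g$ is still the only trajectory from $p$ to $p'$ which is $\ve_0$-close to $g$.
\item[b)] Its Green matrix $G$ at $t_*$ is negative definite.
\end{itemize}

As explained in the Appendix, b) implies that $z$ is conjugate neither to $p$ nor to $p'$. For $x$ near $z$, let $u_0(x)$ and $u_1(x)$ be the lengths of the geodesics of $\widetilde W$, near the two halves of $g$, from $p$ to $x$ and from $x$ to $p'$. These functions are smooth. Put $f=u_0+u_1$ and let $e$ be the direction of $g$ at $z$. Then
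\begin{equation}\label{concave}
\nabla f(z)=0,\qquad \nabla^2f(z)\big|_{e^\perp}=G^{-1}<0 .
\end{equation}

Now insert at $z$ a lens with radius $R$ and parameter $\gamma>0$. We claim that, for $R$ and $\gamma$ small, no trajectory from $p$ to $p'$ is $\ve_0$-close to $g$.

Suppose that such trajectories exist along a sequence $R,\gamma\to0$. By Lemma \ref{lem_comp} and a), they converge to $g$. Near $z$, such a trajectory arrives along a line $\ell_0$ with velocity $v_0$, and leaves along a line $\ell_1$ with velocity $v_1$. Since $\widetilde W\equiv1$ near $z$, we have there
$$
v_0=\nabla u_0\ \text{ on }\ell_0,\qquad v_1=-\nabla u_1\ \text{ on }\ell_1 .
$$
There are three cases.

If the trajectory goes through $z$, then $v_0=v_1=e$. This contradicts the rule at the new centre, which imposes a turn by $\gamma$.

If it misses $z$ and is not deflected, then it is a geodesic of $\widetilde W$ different from $g$. This contradicts a).

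Otherwise it is deflected towards $z$, by an angle in $(0,\gamma]$. By the symmetry of the lens, $\ell_0$ and $\ell_1$ meet at a point $x$ with $0<|x-z|\le2R$, and
$$
v_0-v_1=\lambda(x-z)\quad\text{with }\lambda>0 .
$$
Thus $\nabla f(x)\cdot(x-z)>0$. However, $x-z$ is orthogonal to $v_0+v_1$, which tends to $2e$. So \eqref{concave} gives $\nabla f(x)\cdot(x-z)<0$ for $R$ and $\gamma$ small, a contradiction.

The claim is proved. To obtain $W_k$, take $\phi=\phi_k\to0$ in $\mathcal C^1$ and then, for each $k$, a sufficiently small lens.
\end{proof}

\subsection{Closing the gates}
We first record how links behave under approximation.

\begin{lemma}\label{lem_stab}
Let $W$ satisfy (G1) and let $W_k\to W$. In case (B), assume that no link has both ends at the gate being closed.

Then, for large $k$, $W_k$ satisfies (G1), except that its bounded trajectories might meet the inserted centres. Any sequence of links of $W_k$ has a subsequence converging to a link of $W$ or, in case (B), to the union of two links meeting at the closed gate. In particular, the links of $W$ form a compact set.
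\end{lemma}

\begin{proof}
Take any $x_k\in\Lambda(W_k)$. By Lemma \ref{lem_comp}, a subsequence converges to some $x\in\Lambda(W)$. The limit avoids the centres. It visits gates other than the closed one both before and after time $0$, and never visits the closed gate twice in a row.

By the second part of Lemma \ref{lem_comp}, on a bounded time interval the visits of $x_k$ to the remaining gates correspond to those of $x$, and the turns are smaller than the apertures. Since the origin of time on $x_k$ is arbitrary, all the assertions follow by contradiction. The last one is the case $W_k=W$.
\end{proof}

\begin{proposition}\label{prop_close}
Let $W$ be gated, let $p$ be one of its gates and let $\ve>0$. Then there is a gated weight whose gates are those of $W$ other than $p$. Its centres are those of $W$, with the same exponents, together with finitely many new ones with exponents in $(0,\ve)$.
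\end{proposition}

\begin{proof}
Let $W'$ be obtained by closing $p$ at a small scale.

\smallbreak\noindent\underline{Claim 1:} $W'$ satisfies (G1). Each of its links contains a flat point, and either has index at least two, or joins two different gates and has index at least one.

\smallbreak\noindent
By (G2), Lemma \ref{lem_stab} applies. So $W'$ satisfies (G1), and each of its links is close to a link of $W$, or to two consecutive links of $W$ meeting at $p$.

The flat points of these links lie away from $p$, and so do the supports of the fields on which their second variation is negative. There $W'=W$. In the first case, then, the properties in (G2) persist. In the second case we obtain two such fields with disjoint supports, so the index is at least two.

\smallbreak\noindent\underline{Claim 2:} there is a weight $W''$, with the same singularities and the properties in Claim 1, whose links are nondegenerate and finite in number.

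\smallbreak\noindent
Apply Lemma \ref{lem_gen} to the compact set of links of $W'$. The perturbation is $\mathcal C^\infty$-small and does not touch the flat points. By Lemma \ref{lem_stab}, the properties in Claim 1 persist and all the new links lie in the neighbourhood given by Lemma \ref{lem_gen}. They are thus isolated, and they form a compact set.

\smallbreak\noindent\underline{Claim 3:} the links of $W''$ with index at least two can be removed.

\smallbreak\noindent
We identify each link with its reverse. Apply Proposition \ref{prop_kill} to each link of index at least two in turn. For $K$ take the union of the other links and of the sets $C$ already chosen. The sets $C$ are then disjoint, and performing all the modifications at once gives a sequence $W_k\to W''$ of type (A).

Take $\ve_0$ smaller than all the constants given by Proposition \ref{prop_kill}, and so small that, for each link $g$ of $W''$:
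\begin{itemize}
\item[-] arcs $\ve_0$-close to $g$ miss the sets $C$ belonging to the other links;
\item[-] $g$ is the only trajectory of $W''$ with the same ends which is $\ve_0$-close to $g$.
\end{itemize}

For large $k$, by Lemma \ref{lem_stab}, every link of $W_k$ is $\ve_0$-close to a link $g$ of $W''$ with the same ends. By Proposition \ref{prop_kill}, $g$ cannot have index at least two. Hence the link of $W_k$ meets none of the sets $C$. It is therefore a trajectory of $W''$, and it coincides with $g$.

In particular, it avoids the new centres, and by Claim 2 it has the properties in (G2). So $W_k$ is gated. The exponents of the new centres tend to $0$ with the parameters of the lenses, and it suffices to take $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_main}]
Start from the weight of Proposition \ref{prop_gated} and apply Proposition \ref{prop_close} once for each gate. We obtain a gated weight $W$ without gates, so that $\Lambda(W)=\emptyset$. It has $n$ centres with the prescribed exponents, and all the other exponents are in $(0,\ve)$.

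Set $V=H(W-1)$ and let $B$ be a closed ball outside which $W=1$. Then i) holds. If $B$ contained arbitrarily long arcs of trajectories, we could place the origin of time at their midpoints and apply Lemma \ref{lem_comp}, obtaining an element of $\Lambda(W)$. This proves ii).

Finally, a solution which leaves $B$ escapes along a line. A solution which remains in $B$ has finite length, and its speed is bounded below by \eqref{above}. It thus ends in finite time, necessarily at a centre.
\end{proof}

The proof gives slightly more than stated. No bounded orbit appears even if solutions are continued through collisions, in any direction which arises as a limit of near-collision solutions.

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

Here we show that a geodesic of index at least two can be made unstable in both transversal directions at a chosen point, without creating other geodesics with the same ends.

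For a smooth function $A$ on $[0,T]$ with values in the symmetric $2\times2$ matrices, let
$$
Q_A(v,w)=\int_0^T\big(\dot v\cdot\dot w-Av\cdot w\big)\,dt,\qquad v,w\in H_0^1([0,T];\R^2).
$$
Fix $t_*\in(0,T)$ and suppose that $Q_A$ is nondegenerate. For $\xi\in\R^2$, let $v_\xi$ be defined by $Q_A(v_\xi,w)=\xi\cdot w(t_*)$ for all $w$. The \emph{Green matrix} at $t_*$ is given by $G\xi=v_\xi(t_*)$.

Suppose that $G$ is invertible. Then $t_*$ is conjugate neither to $0$ nor to $T$. Indeed, a Jacobi field on one of the two subintervals which vanishes at its ends, extended by zero, equals $v_\xi$ for some $\xi\in\ker G$.

Moreover, the Jacobi field broken at $t_*$, with value $y$ there and zero at the ends, is $v_{G^{-1}y}$. The value of $Q_A$ on it is $G^{-1}y\cdot y$. By the second variation formula, this gives the Hessian in \eqref{concave}.

\begin{lemma}\label{lem_lin}
Let $Q_A$ be nondegenerate with index at least two. Let $0=t_0<\dots<t_{r+1}=T$ be such that $Q_A$ is positive definite on each $H_0^1([t_i,t_{i+1}];\R^2)$, and let $t_*\in\{t_1,\dots,t_r\}$.

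Then, for every small $\tau>0$, there is a continuous path $A_s$, $s\in[0,1]$, with $A_0=A$, such that:
\begin{itemize}
\item[-] $A_s=A$ outside $\bigcup_{i=1}^r[t_i+\tau/2,\,t_i+\tau]$;
\item[-] every $Q_{A_s}$ is nondegenerate;
\item[-] the Green matrix of $A_1$ at $t_*$ is negative definite.
\end{itemize}
\end{lemma}

\begin{proof}
We first allow perturbations of the form $\sum_i P_i\,v(t_i)\cdot w(t_i)$, with $P_i$ symmetric.

The space $H_0^1$ is the $Q_A$-orthogonal sum of two subspaces: the fields vanishing at all the $t_i$, on which $Q_A$ is positive definite, and the Jacobi fields broken at the $t_i$. On the second subspace, in the coordinates $v(t_1),\dots,v(t_r)$, the form is a block tridiagonal matrix $M$.

The blocks next to the diagonal are invertible. Indeed, up to sign and transposition they equal $Y_i(t_{i+1})^{-1}$, where $Y_i$ is the matrix Jacobi field with $Y_i(t_i)=0$ and $\dot Y_i(t_i)=I$. Changing basis successively in the $r$ copies of $\R^2$, we may assume that all these blocks equal $I$.

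Our perturbations preserve the splitting and change the diagonal blocks $M_{ii}$ arbitrarily. The Green matrix is congruent to the block $(M^{-1})_{**}$. We must therefore deform the diagonal blocks, keeping $M$ invertible, until this block is negative definite.

After a small deformation, all the matrices
$$
D_1=M_{11},\qquad D_{i+1}=M_{i+1,i+1}-D_i^{-1}
$$
are defined and invertible. Then $M$ is congruent to $D_1\oplus\dots\oplus D_r$. Conversely, any invertible symmetric matrices $D_i$ determine diagonal blocks $M_{ii}$, continuously.

We can thus conjugate each $D_i$, along a path of rotations, to a diagonal matrix. There are at least two negative eigenvalues in total, so we can order them in such a way that each of the two diagonal positions receives at least one. Now $M$ is the direct sum of two invertible scalar tridiagonal matrices, each having a negative eigenvalue. They can be deformed separately.

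Let $J$ be one of them. An eigenvector of $J$ cannot vanish in the first or last position. If it vanishes in an intermediate position $*$, then its eigenvalue is shared by the two principal submatrices before and after $*$. We exclude this by adding a small constant to the diagonal entries before $*$.

Let $\lambda$ be the negative eigenvalue of $J$ closest to zero. The matrices $J+\nu I$, with $0\le\nu<|\lambda|$, are invertible. By the spectral theorem,
$$
\big((J+\nu I)^{-1}\big)_{**}\to-\infty\qquad\text{as }\nu\to|\lambda| .
$$
Doing this for both summands gives the desired path $P_i(s)$, with $P_i(0)=0$.

Finally, let $\beta_\tau\ge0$ be smooth, with integral one and support in $[\tau/2,\tau]$. Set
$$
A_s(t)=A(t)-\sum_iP_i(s)\,\beta_\tau(t-t_i).
$$
The forms $Q_{A_s}$ differ from those just constructed by $O(\sqrt\tau)$ in operator norm on $H_0^1$, uniformly in $s$. The required properties are open, so they hold for $\tau$ small.
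\end{proof}

The next lemma realizes such a path by a conformal change of the metric. We keep the setting of Proposition \ref{prop_kill}, with the end gates closed for the computations.

\begin{lemma}\label{lem_real}
Let $g$ be the only trajectory of $W$ from $p$ to $p'$ which is $\ve_0$-close to $g$. Let $A_s$, $s\in[0,1]$, be a continuous path starting at its curvature matrix, with every $Q_{A_s}$ nondegenerate. Assume that $A_s=A_0$ outside a compact set $E\subset(0,T)$, where $g(E)$ contains no self-intersection of $g$ and misses the balls in which the gates were closed.

Then there is a smooth $\phi$, arbitrarily $\mathcal C^1$-small and supported arbitrarily close to $g(E)$, such that $g$ is a geodesic of $e^{2\phi}W$ with curvature matrix $A_1$. Moreover, $g$ is still the only trajectory from $p$ to $p'$ which is $\ve_0$-close to $g$.
\end{lemma}

\begin{proof}
Divide the path into finitely many steps $B=A_{s_{j+1}}-A_{s_j}$ with $\|B\|_\infty\le\eta$, where $\eta$ is fixed below. Suppose that a weight $W'$ has been constructed for $s_j$, agreeing with $W$ to first order along $g$. In Fermi coordinates for $W$, put
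$$
\phi_\rho(t,y)=-\tfrac12\,\chi(|y|/\rho)\;B(t)y\cdot y .
$$
This function vanishes to first order along $g$. So $g$ is a geodesic of $e^{2\phi_\rho}W'$, with the same parametrization and parallel frame. By the formula for the conformal change of curvature, its curvature matrix is $A_{s_j}+B$.

As $\rho\to0$ we have
$$
\|\phi_\rho\|_{\mathcal C^1}=O(\rho),\qquad\|\nabla^2\phi_\rho\|_\infty\le c\,\eta+O(\rho),
$$
with $c$ independent of $j$ and $\eta$.

Suppose that uniqueness fails along a sequence $\rho\to0$. By Lemma \ref{lem_comp} and the uniqueness for $W'$, the additional geodesics converge to $g$. Parametrize all geodesics on $[0,1]$. The initial velocities $v_\rho$ of the additional ones then tend to the initial velocity $v_0$ of $g$.

The geodesics with initial velocity in the segment $[v_0,v_\rho]$ converge to $g$ in $\mathcal C^1$, and their parallel frames converge as well. Their curvature matrices are therefore within $c'\eta+o(1)$ of $A_{s_j}$. By Gronwall's lemma, the differential of the exponential map at $p$ stays, on this segment, within $c''\eta+o(1)$ of the invertible matrix determined by $A_{s_j}$.

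The constant $c''$ and the norm of the inverse of that matrix are bounded in terms of the compact family $\{A_s\}$, independently of $j$ and $\eta$. If $\eta$ was chosen small enough, the exponential map thus takes different values at $v_0$ and $v_\rho$. This is a contradiction, because both geodesics end at $p'$.

Hence each step can be carried out with an arbitrarily small $\rho$. The sum of the finitely many functions $\phi_\rho$ is the required $\phi$.
\end{proof}

\end{document}
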